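\documentclass[twocolumn,amsmath,amssymb,aps,prd,nofootinbib]{revtex4}

\newcommand{\mpl}{m_{\mbox{\tiny p}}}
\newcommand{\GW}{\textsc{gw}}

\begin{document}

\title{Gravitational-wave generation by the waterfall field in hybrid quintessential inflationary models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the gravitational waves radiated by the waterfall field of the hybrid quintessential inflationary model, a contribution that is absent when this field is taken to be homogeneous. In the regime where the field evolves linearly, the emission amplitude is obtained exactly, for any strength of the tachyonic instability, in terms of a confluent hypergeometric function. Ordinary instant preheating is a particular case. For a strong instability the spectrum reduces to an elementary function, with a controlled error. It has a second peak, in the GHz region, which grows with the efficiency of reheating while the known kination peak decreases. For efficient reheating the new peak is the higher one, by three or more orders of magnitude, and reaches $\Omega_\GW\sim10^{-13}$--$10^{-12}$. The same amplitude gives the emission of quanta of the quintessence field. These dominate the dark radiation and can contribute $\Delta N_{\rm eff}\sim10^{-2}$.
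\end{abstract}

\maketitle

\section{Introduction}

Very little is known about the period between the end of inflation and the beginning of the radiation era. Gravitational waves produced in this period reach us almost unchanged, and their spectrum is one of the few records of the way the Universe was reheated. To read this record one needs, for each model, the complete high-frequency spectrum.

Here we consider the hybrid quintessential inflationary model of Bastero-Gil \emph{et al.}~\cite{bastero}. As in the model of Peebles and Vilenkin \cite{pv}, a single field $\phi$ drives both inflation and the present acceleration, and inflation is followed by kination. A second field $\chi$, the waterfall field, is unstable while $\phi$ crosses a short interval, and its later decay reheats the Universe. When this interval shrinks to a point, the mechanism becomes instant preheating \cite{fkl}.

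Kination raises the spectrum of inflationary gravitons to a peak at high frequencies \cite{giovannini,tashiro}. S\'a and Henriques \cite{sa} computed this peak numerically for the hybrid model. They found that it does not exceed $\Omega_\GW\simeq10^{-12}$, that it becomes lower as reheating becomes more efficient, and that the nucleosynthesis bound holds with a very wide margin. The shape of such peaks and their contribution to dark radiation have since been studied in detail \cite{pi,wang,jing,park,kallosh}. In all these calculations the gravitons are created by a homogeneous background. The instability, however, amplifies a whole band of modes of $\chi$, and the resulting anisotropic stress also radiates.

Radiation of this kind is well known in preheating. Dufaux \emph{et al.}~\cite{dufaux07} gave the general formula for Gaussian fields. For hybrid inflation the spectrum has been obtained on the lattice, with analytical estimates for the initial growth \cite{gbfs,dufaux09}. For instant preheating, Hu \emph{et al.}~\cite{hu} combined simulations with a calculation of bremsstrahlung in the decay. The closest analytical works concern a burst of particle production during inflation \cite{cook,senatore}. In particular, Cook and Sorbo \cite{cook} considered gravitons much softer than the produced particles. They treated the adiabatic and nonadiabatic epochs separately, the latter up to a coefficient of order one. The emission of inflaton quanta in such a burst was studied in Refs.~\cite{barnaby,pearce}. To our knowledge, the full spectrum of a single burst, including its maximum, has not been obtained analytically.

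The purpose of this article is to obtain it and to apply it to the hybrid model. We carry out exactly the time integral over the whole process, with no division into epochs and no subtraction. An integral of the same type was used by Nikishov for photon emission in a constant electric field \cite{nikishov}. The result shows that efficient reheating replaces the kination peak by a second, higher one, and that it produces far more dark radiation than the gravitons alone suggest. Our calculation requires $\chi$ to remain in the linear regime, which we specify below.

In Sec.~\ref{sec-model} we recall the model and describe the amplification and decay of the waterfall field. In Sec.~\ref{sec-gw} we derive the exact spectra, reduce them to closed form for strong amplification, and evaluate them at the present time. Section~\ref{sec-conclusions} contains our conclusions.

\section{Hybrid Quintessential Inflation\label{sec-model}}

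\subsection{The hybrid potential}

The potential of the model is \cite{bastero}
\begin{equation}
U(\phi,\chi)=V(\phi)+\frac12g^2\chi^2(\phi^2-m^2)+\frac14\lambda_\chi\chi^4,
\end{equation}
where $V=\lambda_\phi(\phi^4+M^4)$ for $\phi<0$ and $V=\lambda_\phi M^8/(\phi^4+M^4)$ for $\phi\geqslant0$. We use natural units, with $\mpl=G^{-1/2}$. For $|\phi|>m$ the field $\chi$ has mass $m_\chi=g\sqrt{\phi^2-m^2}$, while for $|\phi|<m$ it is tachyonic. As in Refs.~\cite{bastero,sa}, we assume $m\ll\mpl$ and let $\chi$ decay into radiation, for $\phi>m$, at the phenomenological rate $\Gamma_\chi=\mu m_\chi$.

The unstable interval is crossed during kination, when $V$ is negligible. Let $t=0$, $a=1$, and $\dot\phi=v$ at $\phi=0$. The crossing is characterized by a momentum scale and a dimensionless number,
\begin{equation}
q=\sqrt{gv},\qquad Q=\frac{gm^2}{v}.
\end{equation}
Instant preheating corresponds to $Q=0$. For $\lambda_\phi=10^{-13}$ and $m=0.004\,\mpl$, the crossing is reported in Ref.~\cite{sa} to last about $7\times10^5$ Planck times. We therefore adopt $v=1.14\times10^{-8}\,\mpl^2$ in numerical examples. Two of the constraints imposed in that work are
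\begin{equation}
g\frac{m^2}{\mpl^2}\gtrsim0.2\,\lambda_\phi^{1/2},\qquad
\frac{g^4m^4}{\lambda_\chi\mpl^4}\lesssim10^{-3}\lambda_\phi .
\label{sh}
\end{equation}
The first one, which allows a homogeneous $\chi$ to reach the temporary minimum, amounts to $Q\gtrsim5.5$. We shall not need it, since vacuum fluctuations are amplified for any $Q$.

\subsection{The evolution of the waterfall field}

We assume that $q$ is much larger than the Hubble parameter $H$ at the crossing. For $m\ll\mpl$ we can then set $a=1$ and $\phi=vt$; the corrections are estimated in Sec.~\ref{sec-strong}. Unless $q$ is shown explicitly, we use units in which $q=1$.

The field $\chi$ is heavy before the crossing and starts in its vacuum state. In the linear regime its modes obey
\begin{equation}
\ddot\chi_p+(t^2+\Lambda)\chi_p=0,\qquad\Lambda=p^2-Q .
\label{mode}
\end{equation}
The solution with positive frequency in the past is a parabolic cylinder function \cite{dlmf}, which we write as
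\begin{equation}
\chi_p=C_p\,e^{it^2/2}\int_0^\infty ds\,s^{\gamma-1}e^{is^2/4-ist},
\label{rep}
\end{equation}
where
\begin{equation}
\gamma=\frac{1-i\Lambda}{2},\qquad C_p=\frac{e^{-i\pi\gamma/2}}{\sqrt2\,\Gamma(\gamma)}.
\end{equation}
Equation~(\ref{mode}) is verified by one integration by parts. For $t\to-\infty$ the integral is dominated by $s=0$, and $\chi_p\simeq e^{it^2/2}|t|^{-\gamma}/\sqrt2$, which is the normalized vacuum mode. For $t\to+\infty$ the same endpoint gives the negative-frequency part, with Bogoliubov coefficient $\beta_p=e^{-i\pi\gamma}$. The occupation number and the number density are thus
\begin{equation}
n_p=e^{-\pi\Lambda},\qquad N=\frac{q^3}{(2\pi)^3}\,e^{\pi Q},
\label{N}
\end{equation}
a known result \cite{kls,dufaux06,karciauskas}. Note also that $|C_p|^2=(1+n_p)/4\pi$.

After the crossing the particles are nonrelativistic, and their mass grows until they decay. The energy density of the resulting radiation, redshifted back to $a=1$, is
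\begin{equation}
\rho_r=N\bar m,\qquad
\bar m=\int dt\,a\,m_\chi\Gamma_\chi\,e^{-\int^t\Gamma_\chi dt'} .
\end{equation}
For $H^2/q^2\ll\mu\ll1/(1+Q)$, the decay occurs well after the crossing but within a Hubble time. Then $m_\chi\simeq q^2t$, and
\begin{equation}
\bar m\simeq q\sqrt{\frac{\pi}{2\mu}} .
\label{mbar}
\end{equation}
We measure the efficiency of reheating by the fraction of the kinetic energy of $\phi$ that is converted into radiation,
\begin{equation}
f=\frac{2N\bar m}{v^2}=\frac{2g^2N\bar m}{q^4}.
\end{equation}

Let us estimate when the linear treatment applies. The motion of $\phi$ is undisturbed if $f\ll1$. The self-interaction shifts the frequency of $\chi$ by an amount of order $\lambda_\chi N/m_\chi^2$. Since $m_\chi^2$ passes through zero with slope $2\sqrt Q\,q^3$, the accumulated phase is of order $\lambda_\chi N/(\sqrt Q\,q^3)$, up to a logarithm. The exchange of $\phi$ quanta acts as an additional quartic coupling of order $g^4m^2/q^2=g^2Q$. We therefore require
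\begin{equation}
f\ll1,\qquad(\lambda_\chi+g^2Q)\,N\ll\sqrt Q\,q^3,
\label{linear}
\end{equation}
with $Q$ replaced by unity when $Q\lesssim1$.

\section{Gravitational waves\label{sec-gw}}

\subsection{The exact spectrum}

Consider a canonical massless field driven by a source $J$. At lowest order, its late-time annihilation operator is shifted by the on-shell Fourier transform of $J$. If $J$ is quadratic in $\chi$, with vertex $j(\mathbf p,\mathbf p',t)$, Wick's theorem gives the radiated energy density
\begin{equation}
\frac{d\rho}{d\ln k}=\frac{k^3}{2\pi^2}\int\frac{d^3p}{(2\pi)^3}
\left|\int dt\,e^{-ikt}j\,\chi_p\chi_{p'}\right|^2 ,
\label{general}
\end{equation}
where $\mathbf p+\mathbf p'=\mathbf k$ (compare Ref.~\cite{dufaux07}).

Each graviton polarization is such a field, with $J=\sqrt{8\pi G}\,e_{ij}\partial_i\chi\,\partial_j\chi$. Here $e_{ij}$ is transverse and traceless, and $e_{ij}e_{ij}=1$. The sum of $(e_{ij}p_ip'_j)^2$ over the two polarizations is $p_\perp^4/2$, where $p_\perp$ is the component of $\mathbf p$ orthogonal to $\mathbf k$. The fluctuation $\delta\phi$ of the quintessence field is also effectively massless, and its source is $J=-g^2vt\chi^2$. Both spectra are then determined by the single amplitude
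\begin{equation}
\mathcal A(k)=\int_{-\infty}^{\infty}dt\,e^{-ikt}\chi_p(t)\chi_{p'}(t),
\label{A}
\end{equation}
through
\begin{align}
\frac{d\rho_\GW}{d\ln k}&=\frac{2Gk^3}{\pi}\int\frac{d^3p}{(2\pi)^3}\,p_\perp^4|\mathcal A|^2,\label{gwA}\\
\frac{d\rho_{\delta\phi}}{d\ln k}&=\frac{g^2k^3}{2\pi^2}\int\frac{d^3p}{(2\pi)^3}\,|\partial_k\mathcal A|^2 .\label{phiA}
\end{align}
The derivative is taken at fixed $p$ and $p'$. The Fourier transforms are those of tempered distributions, which corresponds to switching off the source slowly. The decay of $\chi$ does this for $k\gg\sqrt\mu\,q$.

It is convenient to write $\mathbf p=\mathbf k/2+\mathbf P$ and $\mathbf p'=\mathbf k/2-\mathbf P$, and to define
\begin{align}
\sigma&=\tfrac12(\Lambda+\Lambda')=P^2+\tfrac14k^2-Q,\nonumber\\
\delta&=\tfrac12(\Lambda-\Lambda')=kP_\parallel ,
\label{sd}
\end{align}
primed quantities referring to $p'$. Then $\gamma+\gamma'=1-i\sigma$, $\gamma-\gamma'=-i\delta$, and $n_pn_{p'}=e^{-2\pi\sigma}$.

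When Eq.~(\ref{rep}) is inserted into Eq.~(\ref{A}), the time integral is Gaussian,
\begin{equation}
\int dt\,e^{it^2-i(s+s'+k)t}=\sqrt\pi\,e^{i\pi/4}e^{-i(s+s'+k)^2/4}.
\end{equation}
The terms in $s^2$ and $s'^2$ cancel, leaving
\begin{align}
\mathcal A={}&\sqrt\pi\,e^{i\pi/4}C_pC_{p'}e^{-ik^2/4}\int_0^\infty\!ds\int_0^\infty\!ds'\nonumber\\
&\times s^{\gamma-1}s'^{\gamma'-1}e^{-i(ss'+ks+ks')/2}.
\label{double}
\end{align}
Both contours may be rotated, $s=xe^{-i\theta}$ and $s'=x'e^{-i\theta}$, with $0<\theta\leqslant\pi/2$. The exponential in the integrand then has modulus
\begin{equation}
\exp\left[-\tfrac12xx'\sin2\theta-\tfrac12k(x+x')\sin\theta\right],
\label{modulus}
\end{equation}
and the integral converges absolutely for $k>0$.\footnote{To justify these steps, insert $e^{-\eta s}$ in Eq.~(\ref{rep}), which replaces $t$ by $t-i\eta$ under the integral sign, and $e^{-\eta't^2}$ in Eq.~(\ref{A}). The triple integral then converges absolutely. After the Gaussian integration, $\eta'\to0$ by dominated convergence. The contours are rotated one at a time, the exponential being damped throughout the sectors swept. Finally, $\eta\to0$ by Eq.~(\ref{modulus}). The regulated mode functions converge locally uniformly and are polynomially bounded, so the limit is the Fourier transform (\ref{A}).}

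Let us choose $\theta=\pi/2$. The rotation gives a factor $e^{-i\pi(\gamma+\gamma')/2}$, and the integral over $x'$ gives $\Gamma(\gamma')[(k-ix)/2]^{-\gamma'}$. With $r=kx/2$ and $z=ik^2/2$, the remaining integral is the standard representation of Tricomi's function $\Psi$ \cite{dlmf},
\begin{equation}
\int_0^\infty\! dr\,e^{-r}r^{\gamma-1}\Big(1+\frac rz\Big)^{-\gamma'}
=\Gamma(\gamma)z^\gamma\Psi(\gamma,1-i\delta;z).
\label{tricomi}
\end{equation}
The gamma functions cancel against those in $C_pC_{p'}$, and we obtain
\begin{align}
\mathcal A&=-e^{i\pi/4}\,2^{-i\sigma}\sqrt{\frac\pi2}\;e^{-\pi\sigma}\,W(k),\label{Aexact}\\
W(k)&=\sqrt2\,k^{-1+i\sigma}e^{-ik^2/4}\,z^\gamma\Psi(\gamma,1-i\delta;z).\label{W}
\end{align}
The two spectra are therefore
\begin{align}
\frac{d\rho_\GW}{d\ln k}&=Gk^3\int\frac{d^3P}{(2\pi)^3}\,P_\perp^4\,e^{-2\pi\sigma}|W|^2,\label{gwexact}\\
\frac{d\rho_{\delta\phi}}{d\ln k}&=\frac{g^2k^3}{4\pi}\int\frac{d^3P}{(2\pi)^3}\,e^{-2\pi\sigma}|\partial_kW|^2,\label{phiexact}
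\end{align}
where the derivative is taken at fixed $\sigma$ and $\delta$, before Eq.~(\ref{sd}) is substituted. This is our main result. For the modes (\ref{mode}), and at lowest order in $G$ and $g^2$, it is exact for every $k>0$ and every real $Q$.

These spectra need no renormalization. To see this, take $0<\theta\leqslant\pi/4$ in Eq.~(\ref{double}). The rotation produces a factor of modulus $e^{-\theta\sigma}$. If we drop the first term in the exponent of Eq.~(\ref{modulus}), the remaining integral is at most $2\pi/(k\sin\theta)$. Differentiation with respect to $k$ inserts $-i(k+s+s')/2$. For the term containing $s$, we keep $xx'$, drop $kx'$, and integrate first over $x'$, which gives a bound of order $\theta^{-3/2}/k$. The term containing $s'$ is treated symmetrically. Hence
\begin{align}
|\mathcal A|^2+|\partial_k\mathcal A|^2\leqslant{}&\frac{C}{\theta^3}\Big(1+\frac1{k^2}\Big)e^{-2\theta\sigma}\nonumber\\
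&\times(1+n_p)(1+n_{p'}),
\label{bound}
\end{align}
with $C$ an absolute constant. Since $\sigma=P^2+k^2/4-Q$, the integrals over $\mathbf P$ and the total energies converge, and both spectra have at least Gaussian decay at large $k$.

The opposite limit provides a check. For $k\to0$ at fixed $\mathbf P$, the integral (\ref{tricomi}) is dominated by $|z|\ll r\ll1$ and behaves as $-z^{\gamma'}\ln|z|$. Using $|\Gamma(\gamma)|^2=\pi/\cosh(\pi\Lambda/2)$, we find
\begin{equation}
|\mathcal A|^2\simeq n_p(1+n_p)\ln^2k .
\end{equation}
If all terms are kept in Eq.~(\ref{modulus}), the bound on $|\mathcal A|$ is only logarithmic in $k$, so the limit can be taken under the momentum integral. This gives
\begin{equation}
\frac{d\rho_\GW}{d\ln k}\simeq\frac{Gq^3k^3}{2\pi^6}\left(e^{\pi Q}+\frac{e^{2\pi Q}}{8\sqrt2}\right)\ln^2\frac qk .
\label{soft}
\end{equation}
The first term agrees with the classical emission from $N/2$ independent pairs per unit volume, each with stress $2p_ip_j/m_\chi(t)$. The second is the Bose enhancement. The squared logarithm is analogous to the one found in Ref.~\cite{cook}.

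\subsection{Strong amplification\label{sec-strong}}

We now evaluate the spectra for $Q\gg1$. Kummer's equation for $\Psi$ implies, with $\ell=\ln k$ and with $\sigma$ and $\delta$ fixed,
\begin{equation}
W_{\ell\ell}+FW=0,\qquad F=\tfrac14k^4-\sigma k^2+\delta^2,
\label{ode}
\end{equation}
where subscripts denote derivatives. Since $z^\gamma\Psi\to1$ for $k\to\infty$, the function $W$ is the purely outgoing solution with $\sqrt F|W|^2\to1$. At the physical point (\ref{sd}), the coefficient takes the simple form
\begin{equation}
F=k^2(Q-P_\perp^2).
\label{Fphys}
\end{equation}

We apply the Liouville-Green transformation \cite{olver}, $d\xi=\sqrt F\,d\ell$ and $W=F^{-1/4}w$, which yields
\begin{equation}
w_{\xi\xi}+(1+\psi)w=0,\qquad
\psi=\frac{5F_\ell^2-4FF_{\ell\ell}}{16F^3}.
\end{equation}
Suppose that $\sigma\leqslant0$. Then $F$ is a non-negative combination of $1$, $e^{2\ell}$, and $e^{4\ell}$. Consequently $0<F_\ell\leqslant4F$, and the $j$th derivative of $F$ is positive and at most $4^{j-1}F_\ell$. It follows that $\psi$ and its total variation on $(\ell,\infty)$ are $O(F^{-1})$, while $\psi_\xi$ and its total variation are $O(F^{-3/2})$. The implied constants are independent of $\sigma$ and $\delta$.

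For $F$ above some absolute constant $F_0$, define $\varpi=\sqrt{1+\psi}$ and
\begin{equation}
B_\pm=\tfrac12\left(\varpi^{1/2}w\pm i\varpi^{-1/2}w_\xi\right).
\end{equation}
These functions obey
\begin{equation}
\frac{dB_\pm}{d\xi}=\mp i\varpi B_\pm+\frac{\varpi_\xi}{2\varpi}B_\mp ,
\end{equation}
with $|B_+|^2-|B_-|^2=1$ and $B_-\to0$ at infinity. By Gronwall's inequality they are bounded. We integrate the equation for $B_-$ from infinity and then integrate once by parts against the oscillating factor $e^{-2i\int\varpi d\xi}$. This gives $B_-=O(F^{-3/2})$. Returning to $W$, we have
\begin{align}
|W|^2&=F^{-1/2}\left[1-\tfrac12\psi+O(F^{-3/2})\right],\nonumber\\
|W_\ell|^2&=F^{1/2}\left[1+O(F^{-1})\right].
\label{LG}
\end{align}
For $F\leqslant F_0$ we note that, by Eq.~(\ref{ode}), $|W_\ell|^2+F|W|^2$ increases with $\ell$. It is therefore bounded by its value at $F_0$, and
\begin{equation}
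|W|^2=O(F^{-1}),\qquad|W_\ell|^2=O(1).
\label{smallF}
\end{equation}

We divide the momentum integral into two regions. For $\sigma>-Q/2$ we have $(1+n_p)(1+n_{p'})\leqslant4e^{\pi Q}$. By Eq.~(\ref{bound}) with $\theta=1/Q$, this region contributes at most $e^{\pi Q}$ times a power of $Q$, even after integration over $k$. This is exponentially smaller than the main term, which is proportional to $e^{2\pi Q}$.

For $\sigma\leqslant-Q/2$, Eq.~(\ref{Fphys}) gives $F\geqslant k^2Q/2$, and we can use Eq.~(\ref{LG}). At fixed $k$ and $\mathbf P$,
\begin{equation}
|W|^2=\frac1{k\sqrt Q}\left[1+\frac{P_\perp^2}{2Q}-\frac1{8k^2Q}+O(Q^{-3/2})\right],
\end{equation}
with a remainder that grows at most polynomially in $P$. The integrals over $\mathbf P$ are Gaussian. For instance, $\int d^3P\,P_\perp^4e^{-2\pi P^2}=2^{-5/2}\pi^{-2}$, and the mean of $P_\perp^2$ with this weight is $3/2\pi$. Restoring $q$ and using Eq.~(\ref{N}), we arrive at
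\begin{align}
\frac{d\rho_\GW}{d\ln k}={}&\frac{\sqrt2\,\pi GN^2}{\sqrt Q}\,\frac{k^2}{q^2}\,e^{-\pi k^2/2q^2}\nonumber\\
&\times\left[1+\frac1Q\Big(\frac3{4\pi}-\frac{q^2}{8k^2}\Big)+O(Q^{-3/2})\right],\label{gwQ}\\
\frac{d\rho_{\delta\phi}}{d\ln k}={}&\frac{\pi^2g^2\sqrt Q\,N^2}{\sqrt2\,q^2}\,\frac{k^2}{q^2}\,e^{-\pi k^2/2q^2}\nonumber\\
&\times\left[1+O(Q^{-1})\right],\label{phiQ}
\end{align}
at fixed $k/q$. To leading order the two spectra have the same shape, with a maximum at $k=\sqrt{2/\pi}\,q$. At this point the displayed correction in Eq.~(\ref{gwQ}) is only $0.04/Q$.

In the total energies, the range $k\lesssim Q^{-1/2}$ contributes a fraction $O(1/Q)$, by Eq.~(\ref{smallF}). The relative error $O(1/k^2Q)$ in the remaining range integrates to $O(\ln Q/Q)$. To this accuracy,
\begin{equation}
\rho_\GW=\frac{\sqrt2\,GN^2}{\sqrt Q},\qquad
\frac{\rho_\GW}{\rho_{\delta\phi}}=\frac{2}{\pi Q^2}\frac{m^2}{\mpl^2}.
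\label{totals}
\end{equation}

A leading-order matching argument gives an independent check and an estimate of the effect of the expansion. Let $\kappa^3$ be the slope of $m_\chi^2$ at the end of the instability. Near its turning point $t_p$, an amplified mode is $\sqrt{2\pi n_p/\kappa}\,{\rm Ai}[-\kappa(t-t_p)]$, up to a phase. At wave number $y$, the Fourier transform of a product of two shifted Airy functions has squared modulus $1/4\pi y$. Hence
\begin{equation}
|\mathcal A|^2\simeq\frac{\pi n_pn_{p'}}{k\kappa^3},
\end{equation}
which for $\kappa^3=2\sqrt Q$ agrees with Eqs.~(\ref{Aexact}) and (\ref{LG}). The emission thus takes place within a time of order $1/k$ of the instant at which $\phi=m$.

Now let $\epsilon=\sqrt{12\pi}\,m/\mpl$. During kination, $\dot\phi=ve^{-\epsilon\phi/m}$ and $a=e^{\epsilon\phi/3m}$. The WKB exponent of $n_p$ is then
\begin{equation}
\ln n_p\simeq\frac{2\pi QI_1(\epsilon)}{\epsilon}-\frac{\pi p^2}{q^2}I_0(\epsilon/3),
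\end{equation}
where $I_0$ and $I_1$ are modified Bessel functions. Thus $\ln N$ changes only by $O(Q\epsilon^2)$. At emission, $a=e^{\epsilon/3}$ and $\kappa^3$ is reduced by $e^{-\epsilon}$. The comoving energies of gravitons and of $\phi$ quanta scale as $a^{-5}\kappa^{-3}$ and $a^{-1}\kappa^{-3}$, respectively. At given $N$, they are multiplied by $1\mp2\epsilon/3+O(\epsilon^2)$. The correction is $4\%$ for $m=0.01\,\mpl$ and $12\%$ for $m=0.03\,\mpl$.

\subsection{The present-day spectrum}

All the waves considered above are produced well inside the Hubble radius, so their energy density decreases as $a^{-4}$. If entropy is conserved after the decay of $\chi$,
\begin{equation}
\Omega_\GW=\frac{D}{\rho_r}\frac{d\rho_\GW}{d\ln k},\qquad
\omega_0=k\left(\frac{D\rho_{c}}{\rho_r}\right)^{1/4},
\end{equation}
where $\omega_0$ and $\rho_c$ are the present angular frequency and critical density, and
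\begin{equation}
D=\Omega_\gamma\,\frac{g_*}{2}\left(\frac{3.91}{g_*}\right)^{4/3}\simeq3.15\times10^{-5}.
\end{equation}
We have taken $g_*=106.75$ degrees of freedom at reheating and a photon density parameter $\Omega_\gamma=4.85\times10^{-5}$.

Let $\Omega_2$ and $\nu_2=\omega_0/2\pi$ be the height and frequency of the new peak. From Eqs.~(\ref{mbar}) and (\ref{gwQ}),
\begin{align}
\Omega_2&=\frac{2\sqrt2}{e}\,\frac{DGN}{\sqrt Q\,\bar m}
\simeq1.0\times10^{-5}\,\frac{f\mu}{Q^{3/2}}\frac{m^2}{\mpl^2},\label{O2}\\
\nu_2&\simeq1.4\times10^{11}\,\mu^{1/8}e^{-\pi Q/4}\ \mbox{Hz}.\label{nu2}
\end{align}
The frequency depends on $g$, $m$, and $v$ only through $Q$.

The kination peak is generated at the end of inflation, before $\chi$ plays any role. Its height is
\begin{equation}
\Omega_1=\frac{D\rho_1}{N\bar m},\qquad\rho_1=c_1H_e^4a_e^4,
\label{O1}
\end{equation}
where $H_e$ and $a_e$ refer to the end of inflation. The number $c_1$ is fixed by the shape of $V(\phi)$. We do not calculate it; the usual estimates place it below unity \cite{ford,pv}. With $H_e^2\approx\lambda_\phi\mpl^2$ and $a_e\approx1/4$ \cite{sa}, one has $\rho_1\approx4\times10^{-29}c_1\mpl^4$.

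The two peaks depend on $N$ in opposite ways, and
\begin{equation}
\frac{\Omega_2}{\Omega_1}=\frac{2\sqrt2}{e}\frac{GN^2}{\sqrt Q\,\rho_1},\qquad
\Omega_1\Omega_2=\frac{2\sqrt2}{e}\frac{D^2G\rho_1}{\sqrt Q\,\bar m^2}.
\label{product}
\end{equation}
The ratio is independent of the decay rate and of the subsequent history of the Universe. The product does not contain the amplification factor $e^{\pi Q}$. Increasing the amplification therefore lowers the high-frequency maximum of the spectrum only until the two peaks are equal, and raises it afterwards.

The $\phi$ quanta remain as dark radiation. We assume that they are not reabsorbed by the plasma, their interaction rate being proportional to the small coupling $g^2$. Equations~(\ref{mbar}) and (\ref{totals}) give $\rho_{\delta\phi}/\rho_r=f\mu\sqrt{Q/2}$. In terms of the effective number of neutrino species,
\begin{equation}
\Delta N_{\rm eff}=\frac{43}{7}\Big(\frac{10.75}{g_*}\Big)^{1/3}\frac{\rho_{\delta\phi}}{\rho_r}\simeq2.0\,f\mu\sqrt Q .
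\label{Neff}
\end{equation}
Eliminating $f\mu$ between Eqs.~(\ref{O2}) and (\ref{Neff}), we obtain a relation between the two signals,
\begin{equation}
\Omega_2\simeq5.2\times10^{-6}\,\frac{m^2}{Q^2\mpl^2}\,\Delta N_{\rm eff}.
\label{relation}
\end{equation}
Since it follows from Eq.~(\ref{totals}), this relation does not depend on the form of the decay rate, provided that the decay is slow.

\begin{table}[t]
\caption{Leading-order values of Eqs.~(\ref{O2}), (\ref{nu2}), (\ref{O1}), and (\ref{Neff}), for $\lambda_\phi=10^{-13}$ and $\mu=0.02$. The linear regime requires $\lambda_\chi\ll\lambda_*=\sqrt Q\,q^3/N$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & A & B & C & D\\
\hline
$m/\mpl$ & 0.01 & 0.01 & 0.03 & 0.03\\
$Q$ & 4 & 5 & 6 & 6.3\\
$10^4\,g$ & 4.6 & 5.7 & 0.76 & 0.80\\
$10^6\,\lambda_*$ & 1700 & 84 & 4.0 & 1.6\\
$f$ & 0.004 & 0.15 & 0.06 & 0.18\\
$10^{15}\,\Omega_1/c_1$ & 4 & 0.1 & 0.3 & 0.1\\
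$10^{15}\,\Omega_2$ & 11 & 290 & 810 & 2100\\
$\nu_2$ (GHz) & 3.6 & 1.7 & 0.8 & 0.6\\
$\Delta N_{\rm eff}$ & 0.0003 & 0.014 & 0.006 & 0.018\\
\end{tabular}
\end{ruledtabular}
\end{table}

Some examples are given in Table~\ref{table}. The neglected corrections are of relative order $f$, $\epsilon$, $\mu Q$, $\lambda_\chi/\lambda_*$, and $\ln Q/Q$, so the entries should be trusted only to some tens of percent. Those for $\Omega_1$ are order-of-magnitude estimates.

In case A the two peaks are comparable if $c_1\sim1$. In the other cases the new peak is higher by at least three orders of magnitude. Case B, with $\lambda_\chi\simeq10^{-5}$, saturates both constraints (\ref{sh}) to within about $10\%$ and lies at the edge of the region explored in Ref.~\cite{sa}. Case C, with $\lambda_\chi=3\times10^{-7}$, satisfies both of them. Cases C and D have $m$ above the range used in Ref.~\cite{sa}, but within that considered in Ref.~\cite{bastero}. In case D the new peak is about twice the largest value found in Ref.~\cite{sa} for any choice of parameters.

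A gravitational-wave peak with $\Omega_\GW\sim10^{-12}$ corresponds to $\Delta N_{\rm eff}\sim10^{-7}$. In cases B to D, the $\phi$ quanta contribute about $10^5$ times more. The conservative limit $\Delta N_{\rm eff}\lesssim0.3$ used in Ref.~\cite{kallosh} is still satisfied, but the margin can be as small as a factor of twenty.

\section{Conclusions\label{sec-conclusions}}

We have calculated the radiation emitted by the waterfall field in hybrid quintessential inflation. In the linear regime, the spectra of gravitons and of quintessence quanta are given exactly by Eqs.~(\ref{gwexact}) and (\ref{phiexact}). These expressions cover the entire process of particle production and are finite without subtraction. They apply to any scalar field whose squared mass is quadratic in time, and in particular to instant preheating.

For strong amplification the spectra take the closed forms (\ref{gwQ}) and (\ref{phiQ}), and they change the picture obtained with a homogeneous waterfall field in two ways. First, the gravitational-wave spectrum has two high-frequency peaks, whose product is independent of the amplification factor. Where reheating is efficient and the kination peak has almost disappeared, the second peak reaches $\Omega_\GW\sim10^{-13}$--$10^{-12}$ near $1$~GHz. Second, the dark radiation is then dominated by quintessence quanta. Their abundance increases with the efficiency of reheating and is tied to the height of the new peak by Eq.~(\ref{relation}).

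Our results do not cover the nonlinear regime, which includes the examples with $\lambda_\chi=1$ of Ref.~\cite{sa}. There the field reaches the temporary minima and forms transient domain walls \cite{bastero}, whose radiation will probably have to be computed on the lattice. We have also kept the phenomenological description of the decay of $\chi$, and have not included the gravitons emitted in this decay or by the plasma.

The new peak is far below the sensitivity of present high-frequency detectors. The accompanying dark radiation is much closer to existing limits, and improved measurements of $N_{\rm eff}$ may be the first to test the efficient-reheating region of the model.

\end{document}
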